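\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SP}{Sp}
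\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Plane Models and the Chow Rings of $\M_7$, $\M_8$, and $\M_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canning and Larson proved that the rational Chow rings of $\M_7$, $\M_8$, and $\M_9$ are tautological. We give a shorter proof. Their analysis of unbalanced covers of degree $4$, and of all covers of degree $5$, is replaced by one statement about plane curves whose multiplicities sum to less than three times the degree, together with one application of the Porteous formula for bielliptic curves. As in their proof, the general curve of genus $9$ is treated using a theorem of Mukai.
\end{abstract}
\maketitle

\section{Introduction}
The study of the rational Chow ring $A^*(\M_g)$ goes back to Mumford \cite{Mum}. If $f$ denotes the universal curve, the classes $\kappa_i=f_*(c_1(\omega_f)^{i+1})$ generate the \emph{tautological ring} $R^*(\M_g)\subseteq A^*(\M_g)$. The two rings are known to agree in the following cases (see \cite{survey} for a recent survey).
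\begin{itemize}[leftmargin=80pt]
\item[($g=2$)] Mumford \cite{Mum}, 1983.
\item[($g=3,4$)] Faber \cite{F34}, 1990.
\item[($g=5$)] Izadi \cite{Iz}, 1995.
\item[($g=6$)] Penev--Vakil \cite{PeV}, 2015.
\item[($g=7,8,9$)] Canning--Larson \cite{CL}, 2021.
\end{itemize}
The purpose of this paper is to give a simpler proof of the three theorems of Canning and Larson.

\begin{thm}\label{main7}
We have $A^*(\M_7)=R^*(\M_7)$. This ring is the quotient of $\qq[\kappa_1,\kappa_2]$ by the relations
\[
\begin{cases}
2423\kappa_1^2\kappa_2-52632\kappa_2^2\\
1152000\kappa_2^2-2423\kappa_1^4\\
16000\kappa_1^3\kappa_2-731\kappa_1^5.
\end{cases}
\]
\end{thm}

\begin{thm}\label{main8}
We have $A^*(\M_8)=R^*(\M_8)$. This ring is the quotient of $\qq[\kappa_1,\kappa_2]$ by the relations
\[
\begin{cases}
714894336\kappa_2^2-55211328\kappa_1^2\kappa_2+1058587\kappa_1^4\\
62208000\kappa_1\kappa_2^2-95287\kappa_1^5\\
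144000\kappa_1^3\kappa_2-5617\kappa_1^5.
\end{cases}
\]
\end{thm}

\begin{thm}\label{main9}
We have $A^*(\M_9)=R^*(\M_9)$. This ring is the quotient of $\qq[\kappa_1,\kappa_2,\kappa_3]$ by the relations
\[
\begin{cases}
5195\kappa_1^4+3644694\kappa_1\kappa_3+749412\kappa_2^2-265788\kappa_1^2\kappa_2\\
33859814400\kappa_2\kappa_3-95311440\kappa_1^3\kappa_2+2288539\kappa_1^5\\
19151377\kappa_1^5+16929907200\kappa_1\kappa_2^2-1142345520\kappa_1^3\kappa_2\\
1422489600\kappa_3^2-983\kappa_1^6\\
1185408000\kappa_2^3-47543\kappa_1^6.
\end{cases}
\]
\end{thm}

\begin{rem}
Here, as in \cite{CL}, the statement to be proved is $A^*=R^*$. The tautological rings were determined by Faber \cite{F}, and we quote their presentations in the form given in \cite{CL}. They do not depend on the characteristic. Indeed, relations specialize from characteristic $0$, where these rings are Gorenstein, and the socle is detected by the nonzero number $\int_{\overline{\M}_g}\kappa_{g-2}\lambda_{g-1}\lambda_g$ \cite{F}.
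\end{rem}

The proof in \cite{CL} divides the Hurwitz spaces of degree $4$ and $5$ covers into $39$ strata, according to the splitting types of two vector bundles on $\pp^1$. Nine strata of unexpected codimension need separate arguments, both for their fundamental classes and for their Chow rings. The proof also relies on degeneracy formulas for splitting loci \cite{L} and on two companion papers \cite{CL1,CL2}. The proof below uses no splitting loci, no structure theorem in degree $5$, and no result from those four papers. Besides standard intersection theory, deformation theory and invariant theory, its inputs are the Brill--Noether existence theorem, the equations of covers of degree $3$ and $4$ (Theorem \ref{CE}), and Mukai's theorem in genus $9$ (Theorem \ref{Mukai}).

\subsection{Overview of the proof}\label{overview}
We filter $\M_g$ using nets as well as pencils. Let $Z_i\subseteq\M_g$ be the closed locus of curves that satisfy at least one of the first $i$ conditions below.
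\begin{center}
\medskip
\begin{tabular}{cllc}
$i$ & condition & model on $Z_i\smallsetminus Z_{i-1}$ & Proposition\\ \hline
1 & has a $g^1_2$ & double cover of $\pp^1$ & \ref{pencils}\\
2 & has a $g^1_3$ & triple cover of $\pp^1$ & \ref{pencils}\\
3 & is bielliptic & double cover of a plane cubic & \ref{bielliptic}\\
4 & has a $g^2_6$ & plane sextic & \ref{septics}\\
5 & has a $g^2_7$ & plane septic & \ref{septics}\\
6 & has a $g^1_4$ & quadruple cover of $\pp^1$ & \ref{pencils}\\
7 & has a $g^1_5$ & plane octic with a triple point & \ref{pentagonal}
\end{tabular}
\medskip
\end{center}
Every curve of genus $g$ has a $g^r_d$ when $\rho:=g-(r+1)(g-d+r)\geq0$ \cite{KL}. Thus $Z_5=\M_7$ in genus $7$, and $Z_7=\M_8$ in genus $8$. By excision, our task at step $i$ is to show that the classes supported on $Z_i\smallsetminus Z_{i-1}$ are tautological on $\M_g\smallsetminus Z_{i-1}$.

\subsection*{(1) Pushing forward}
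A space of linear series has a tautological ring of its own. In Section \ref{series} we show that this ring pushes forward to tautological classes, by marking the points of a divisor in the series. This adapts the method of Mumford \cite{Mum} and Faber \cite{F} for the classes of Brill--Noether loci. For pencils of degree at most $5$, the result was obtained in \cite{CL2} by explicit computation.

\subsection*{(2) Plane models}
The main step is Proposition \ref{plane}. Consider plane curves of degree $d$ whose singular points, including infinitely near ones, have multiplicities $m_1,\dots,m_n$ with $\sum m_i<3d$. If we choose the singular points first, we obtain an open substack of a projective bundle, which gives generators for the Chow ring. If we choose the curve first and mark the preimages of the singular points, we obtain an iterated zero locus of the expected codimension, which gives the fundamental class. Both descriptions hold however special the position of the points, so no further stratification is needed.

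Choosing the nodes first is the idea behind Severi's proof that $\M_g$ is unirational for $g\leq10$ (see \cite{AS}), and the space of infinitely near points is Kleiman's \cite{Kl}. For related results on Picard groups and Chow rings of families of plane curves, see \cite{Ed,CKY}.

\subsection*{(3) What remains of the tetragonal locus}
The bielliptic curves form a determinantal locus of the expected codimension in the space of $g^2_6$'s. The other tetragonal curves that are difficult in \cite{CL} have a $g^2_7$, so they are gone before step $6$. The covers that remain are treated by a short version of the argument of Bolognesi--Vistoli \cite{BV} and Patel--Vakil \cite{PaV} in degree $3$, and of Canning--Larson \cite{CL1} in degree $4$.

\subsection*{(4) The last stratum in genus $9$}
On the complement of $Z_7$ we follow the plan of \cite{CL}, including their idea of recovering Chern classes from the quadrics containing the curve. A dimension count spares us from identifying this stratum with a quotient stack.

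\subsection{Notations and conventions}
The ground field is algebraically closed, of characteristic $0$ or $p>5$, as in \cite{CL}. Throughout, $g\in\{7,8,9\}$. Projective and Grassmann bundles parametrize subspaces. Our stacks are quotient stacks, and Chow groups have $\qq$-coefficients. We freely use the standard properties of these groups \cite{Fu,EG,Vi}. In particular, a proper surjection of Deligne--Mumford stacks is surjective on Chow groups, and passing to a $\mu_2$-gerbe or to a coarse space does not change them. Classes pulled back from a smooth stack to a singular one are understood as operational classes.

Over any base $B$, we write $f:\C\to B$ for the universal curve and set $K=c_1(\omega_f)$. Over the fiber power $\C^n_B$ the universal curve has sections $p_1,\dots,p_n$. We write $K_i=p_i^*K$, and $\Delta_{ij}$ for the diagonal classes.

\section{Linear Series and the Tautological Ring}\label{series}
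For an open substack $U\subseteq\M_g$, let $\G=\G^r_d(U)$ be the stack of curves in $U$ equipped with a $g^r_d$. The map $\beta:\G\to U$ is representable and proper \cite[Chapter XXI]{ACG}.

\begin{definition}
We call $\G$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item $r=1$, $2\leq d\leq4$, and no curve in $U$ has a $g^1_{d-1}$;
\item $r=2$, $6\leq d\leq8$, and no curve in $U$ has a $g^2_{d-1}$, a $g^1_3$, or a $g^1_{d-4}$.
\end{enumerate}
\end{definition}

From now on $\G$ is admissible. Its linear series are then base point free, so $\G$ is the quotient by $\PGL_{r+1}$ of the stack of nondegenerate degree $d$ maps from curves in $U$ to $\pp^r$. It carries a $\pp^r$-fibration $\pi:\cP\to\G$ and a universal map $\phi:\C\to\cP$. Set $T=\phi^*T_\pi$. When $r=2$, set $\delta=\binom{d-1}{2}-g$.

\begin{lem}\label{smooth}
If $r=2$, each map in $\G$ is either birational onto a curve with points of multiplicity at most $3$, or a double cover of a smooth curve. In all cases, $\G$ is smooth of pure dimension $3g-3+\rho$.
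\end{lem}
\begin{proof}
The fiber of $\phi:C\to\pp^2$ over a point $x$ has length $m=\deg(\phi)\cdot\operatorname{mult}_x\phi(C)$, and projection from $x$ gives a $g^1_{d-m}$. Hence $m\leq3$, and $m\leq2$ if $d=6$. Since $\deg(\phi)$ divides $d$, the first claim follows.

In all cases $\phi$ is separable onto its image, so there is an exact sequence
\[0\to T_C\to\phi^*T_{\pp^r}\to N_\phi\to0.\]
Deformations of $(C,\phi)$ have tangent space $H^0(N_\phi)$ and obstructions in $H^1(N_\phi)$ \cite[Section 3.4]{Se}. As $\chi(N_\phi)-\dim\PGL_{r+1}=3g-3+\rho$, it suffices to show $H^1(N_\phi)=0$. If $r=1$, then $N_\phi$ is torsion. If $r=2$, we check that the line bundle $N_\phi/\text{torsion}$ has degree greater than $2g-2$. For a double cover it is $\phi^*\O(d/2)$, of degree at least $18$. For a birational map, $d\phi$ vanishes to order $e-1$ at a branch of multiplicity $e\leq 3$, so it has at most $\delta$ zeros in total. The degree is then at least $2g-2+3d-\delta$, and $\delta\leq14<3d$.
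\end{proof}

The next definition extends the one made for Hurwitz spaces in \cite{CL1}.

\begin{definition}
Let $R^*(U)$ be the image of $R^*(\M_g)$. Let $R^*(\G)$ be the ring generated by the classes $f_*\gamma$, where $\gamma$ is a polynomial in $K$ and the $c_j(T)$. Let $R^*(\C^n_U)$ be generated over $R^*(U)$ by the $K_i$ and $\Delta_{ij}$. Let $R^*(\C^n_\G)$ be generated over $R^*(\G)$ by the $K_i$, $\Delta_{ij}$, and $p_i^*c_j(T)$. Elements of these rings, and their restrictions to substacks, are called \emph{tautological}.
\end{definition}

Forgetting the point $p_n$ pushes tautological classes forward to tautological classes. Indeed, we have $\Delta_{in}^2=-K_i\Delta_{in}$, and $p_n=p_i$ along $\Delta_{in}$. So every monomial is a tautological class pulled back from $\C^{n-1}$, multiplied either by a single $\Delta_{in}$ or by some $p_n^*\gamma$.

\begin{lem}\label{PGL}
The Chow ring of $[\pp^r/\PGL_{r+1}]$ is generated by the Chern classes of $T_{\pp^r}$. Every class on $\G$ pulled back from $B\PGL_{r+1}$ is tautological.
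\end{lem}
\begin{proof}
The stabilizer of $x\in\pp^r$ is an extension of $\GL(T_x\pp^r)$ by a vector group, which gives the first claim. If $\alpha\in A^*(\G)$ comes from $B\PGL_{r+1}$, then $f^*\alpha$ comes from $[\pp^r/\PGL_{r+1}]$, so it is a polynomial in the $c_j(T)$. Now use $(2g-2)\alpha=f_*(K\cdot f^*\alpha)$.
\end{proof}

\begin{thm}\label{push}
Let $\G=\G^r_d(U)$ be admissible.
\begin{enumerate}
\item We have $\beta_*R^*(\G)\subseteq R^*(U)$.
\item If $Z\subseteq\G$ is closed and integral, and $[Z]$ is tautological, then so is $[\beta(Z)]$.
\end{enumerate}
\end{thm}
\begin{proof}
Over $\C^d_U$, put $D=p_1+\dots+p_d$ and consider the exact sequence
\[0\to\O\to f_*\O(D)\to f_*\O_D(D)\to R^1f_*\O.\]
The last two terms are vector bundles of ranks $d$ and $g$. Their Chern classes are tautological by Grothendieck--Riemann--Roch. Let $\mathbb{G}=G(r,f_*\O_D(D))$, with universal subbundle $\cS$, and let $R^*(\mathbb{G})$ be generated over $R^*(\C^d_U)$ by the $c_j(\cS)$. Then $R^*(\mathbb{G})$ pushes forward into $R^*(\C^d_U)$, and hence into $R^*(U)$.

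Let $\iota:\widetilde\G\hookrightarrow\mathbb{G}$ be the zero scheme of $\cS\to R^1f_*\O$. Over $\widetilde\G$, the preimage of $\cS$ in $f_*\O(D)$ is an extension of $\cS$ by $\O$, and is a family of $g^r_d$'s containing $D$. Conversely, such a family gives back $\cS$ on dividing by the equation of $D$. Thus $\widetilde\G$ parametrizes a $g^r_d$, a divisor in it, and an ordering of that divisor. The map $q:\widetilde\G\to\G$ is a finite flat cover of a $\pp^r$-fibration. By Lemma \ref{smooth},
\[\dim\widetilde\G=3g-3+\rho+r=\dim\mathbb{G}-rg,\]
so $[\widetilde\G]=c_{rg}(\cS^\vee\otimes R^1f_*\O)$ lies in $R^*(\mathbb{G})$. On the universal curve over $\widetilde\G$, the Euler sequence gives $c(T)=c(\O(D))\,c(f^*\cS^\vee\otimes\O(D))$. So the generators of $R^*(\G)$ pull back to restrictions of classes in $R^*(\mathbb{G})$, and therefore
\[\iota_*q^*R^*(\G)\subseteq R^*(\mathbb{G}).\]

Since $r$ general points lie on exactly one divisor of a $g^r_d$, every $\alpha\in A^*(\G)$ satisfies
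\[q_*(K_1\cdots K_r\cdot q^*\alpha)=(2g-2)^r(d-r)!\,\alpha.\]
This proves (1). For (2), note that $h=a\sum K_i-c_1(\cS)$ is relatively ample for $\mathbb{G}\to U$ when $a\gg0$. By flatness, each component of $q^{-1}(Z)$ maps onto $\beta(Z)$. So for a suitable $e$, the class $h^e\cdot\iota_*q^*[Z]\in R^*(\mathbb{G})$ pushes forward to a positive multiple of $[\beta(Z)]$.
\end{proof}

\section{Plane Models}
\subsection{Iterated blow-ups}
Let $B_i$ be the stack parametrizing a projective plane $S_0$ and points $x_1,\dots,x_i$, where $x_j\in S_{j-1}$ and $S_j$ is the blow-up of $S_{j-1}$ at $x_j$. We use the same letters for the universal surfaces and sections over $B_i$. Thus $B_0=B\PGL_3$, and $B_{i+1}$ is the total space of $S_i\to B_i$. In particular, $B_i$ is smooth of dimension $2i-8$.

For $i\geq1$, the section $x_1$ makes $S_0\to B_i$ the projectivization of a vector bundle. Let $H$ be a relative hyperplane class and $T_0$ the relative tangent bundle. Let $E_j\subset S_j$ be the exceptional divisor. We keep these names after pulling back to later blow-ups, and call $c_1(T_0),c_2(T_0),E_1,\dots,E_j$ the \emph{basic classes} on $S_j$.

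\begin{lem}\label{basic}
Let $i\geq1$ and work over $B_i$. For $j\leq i$, the basic classes generate $A^*(S_j)$ as an $A^*(B_i)$-algebra. The ring $A^*(B_i)$ is generated by the pullbacks of basic classes along $x_1,\dots,x_i$.
\end{lem}
\begin{proof}
The first claim follows from the projective bundle and blow-up formulas, because each center is a section. The second is Lemma \ref{PGL} for $i=1$, and follows from the first by induction on $i$.
\end{proof}

The next lemma is Serre's construction, applied to a varying point as in \cite{PSP}.

\begin{lem}\label{serre}
On the surface $S_{i-1}$ over $B_i$, there is a rank $2$ vector bundle $\N_i$ with a section whose zero scheme is $x_i$.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $x_i$ and $N$ its normal bundle. Twist $\O(H)$ by a line bundle from $B_i$ to obtain $M$ with $x_i^*M\cong\det N$. The bundle $M^\vee$ has no cohomology on any fiber. So over any smooth chart $B$ of $B_i$, we have $\operatorname{Hom}(I\otimes M,\O)=0$, and the local-to-global sequence gives
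\[\operatorname{Ext}^1(I\otimes M,\O)=H^0(B,\det N\otimes x_i^*M^\vee)=H^0(B,\O).\]
The element $1$ defines an extension $0\to\O\to\N_i\to I\otimes M\to0$. It is unique up to unique isomorphism, so it descends to $B_i$. Its class generates $\mathcal{E}xt^1(I\otimes M,\O)$, so near $x_i$ it is the Koszul complex of two generators of $I$.
\end{proof}

\subsection{Curves with prescribed multiplicities}
Let $\G=\G^2_d(U)$ be admissible, so that $\dim\G=3d+g-9$. For $t\geq0$, let $\G_{\geq t}\subseteq\G$ be the set of birational maps whose image has at least $t$ triple points. Infinitely near singular points are always included in such counts. By the genus formula, a curve with exactly $t$ triple points has $\delta-3t$ double points, so its multiplicities sum to $2\delta-3t$.

\begin{prop}\label{plane}
Suppose that $2\delta-3t<3d$. If $t=0$, suppose also that every map in $\G$ is birational. Then $\G_{\geq t}$ is closed, and every class supported on it lies in $R^*(\G)$.
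\end{prop}
\begin{proof}
The set is empty if $3t>\delta$, and we use descending induction on $t$. By excision, it suffices to prove the statement on the open substack $\G'=\G\smallsetminus\G_{\geq t+1}$. Let $(m_1,\dots,m_n)$ consist of $t$ threes followed by $\delta-3t$ twos, and put $N=\sum m_i<3d$. Note that $n\geq1$, since $\delta\geq1$.

\smallskip
\emph{Step 1: choosing the points first.}
Let $\cL=\O(dH-\sum m_iE_i)$ on $S_n$. Let $Y$ be the stack of points of $B_n$ together with a smooth connected curve $C\in|\cL|$ such that $C\to S_0$ belongs to $\G'$. The image of $\eta:Y\to\G'$ is $\G_{\geq t}\cap\G'$. Indeed, multiplicities do not increase under blowing up, so we may always resolve the triple points first.

For such a curve $C$, adjunction gives
\[C^2=2g-2+3d-N>2g-2.\]
The sequence $0\to\O\to\cL\to\O_C(C)\to0$ on the rational surface $S_n$ shows that $\cL$ has no higher cohomology and that $h^0(\cL)=g+3d-N$. By cohomology and base change, $Y$ is open in a projective bundle over an open substack of $B_n$. So $Y$ is smooth, $A^*(Y)$ is generated over $A^*(B_n)$ by the hyperplane class $\zeta$, and
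\begin{equation}\label{dimY}
\dim Y=(2n-8)+(g+3d-N-1)=\dim\G+2n-N.
\end{equation}

\smallskip
\emph{Step 2: choosing the curve first.}
Let $X_0=\C^N_{\G'}$. Label its sections $p_{ij}$, with $1\leq i\leq n$ and $1\leq j\leq m_i$, and put $D_i=\sum_jp_{ij}$. We construct closed substacks $X_0\supseteq X_1\supseteq\dots\supseteq X_n$, maps $X_i\to B_i$, and lifts $\phi_i:\C\to S_i$ of $\phi_0=\phi$ over $X_i$, such that $\phi_i^*E_k=D_k$ for $k\leq i$.

Given $X_{i-1}$, set $x_i=\phi_{i-1}\circ p_{i1}$. This defines a map $X_{i-1}\to B_i$. Let $X_i\subseteq X_{i-1}$ be the closed substack where $D_i\subseteq\phi_{i-1}^{-1}(x_i)$. We claim that this inclusion is an equality at every geometric point of $X_i$. The map $\phi$ is birational there: either $t=0$, or $\phi$ has a fiber of length $3$ and Lemma \ref{smooth} applies. So the length of $\phi_{i-1}^{-1}(x_i)$ is the multiplicity of $\phi_{i-1}(C)$ at $x_i$, which is at most $3$. If $i>t$, it is at most $2$, because $x_1,\dots,x_t$ are already triple points and we are working in $\G'$. This proves the claim. By Nakayama's lemma, the ideal of $x_i$ generates the invertible ideal $\O(-D_i)$ on the universal curve over $X_i$. The universal property of the blow-up now provides $\phi_i$.

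On each fiber over $X_n$, the map $\phi_n$ is birational onto a curve in $|\cL|$. That curve has arithmetic genus $g$, so $\phi_n$ is an embedding, and we obtain a map $\nu:X_n\to Y$. Conversely, a family in $Y$ with sections satisfying $E_i|_{\C}=\sum_jp_{ij}$ defines a map to $X_n$, and the two constructions are inverse. Thus $\nu$ parametrizes orderings of the divisors $E_i|_{\C}$. It is therefore finite and flat, of degree $\prod m_i!$. By \eqref{dimY},
\begin{equation}\label{codim}
\operatorname{codim}(X_n,X_0)=2N-2n=\textstyle\sum_i2(m_i-1).
\end{equation}

\smallskip
\emph{Step 3: the generators.}
For any marked point $p$, the basic classes pull back along $\phi_i\circ p$ to $p^*c_j(T)$ and $p^*c_1(\O(D_k))$. These are tautological, that is, restricted from $R^*(X_0)$. Each $x_k$ has the form $\phi_{k-1}\circ p$. So by Lemma \ref{basic}, every class on the surface $S_{i-1}$ over $B_i$ pulls back along $\phi_{i-1}\circ p$ to a tautological class on $X_{i-1}$. In the same way, all classes on $B_n$ and $S_n$ pull back to tautological classes on $X_n$. On the universal curve over $X_n$, adjunction reads
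\[K=\phi_n^*c_1(\omega_{S_n/B_n}\otimes\cL)+f^*\nu^*\zeta.\]
Pulling back by $p_{11}$ shows that $\nu^*\zeta$ is tautological. Hence all of $\nu^*A^*(Y)$ is tautological.

\smallskip
\emph{Step 4: the fundamental class.}
Over $X_{i-1}$, the section of $\phi_{i-1}^*\N_i$ given by Lemma \ref{serre} vanishes along $p_{i1}$, and $X_i$ is the locus where it vanishes along $D_i$. So $X_i$ is the zero scheme of a section of the rank $2(m_i-1)$ bundle
\[f_*\big(\phi_{i-1}^*\N_i(-p_{i1})|_{D_i-p_{i1}}\big).\]
This bundle is filtered by the bundles $p_{ij}^*\big(\phi_{i-1}^*\N_i(-p_{i1}-\dots-p_{i,j-1})\big)$ for $2\leq j\leq m_i$. By Step 3, its top Chern class is the restriction of some $\tau_i\in R^*(X_0)$.

Apply the localized top Chern classes of these $n$ sections to $[X_0]$ in turn \cite[Section 14.1]{Fu}. The result is a class on $X_n$ whose image in $A^*(X_0)$ is $\tau_1\cdots\tau_n$. By \eqref{codim} and the smoothness of $X_0$, the local equations of all the sections together form a regular sequence at each point of $X_n$. So this class is $[X_n]$, and $[X_n]\in R^*(X_0)$.

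\smallskip
To conclude, note that $\eta\circ\nu$ is proper and $\nu$ is finite and surjective, so $\eta$ is proper. Its image is therefore closed, and every class supported there is $\eta_*\alpha$ for some $\alpha\in A^*(Y)$. By Step 3, $\nu^*\alpha$ is the restriction of some $\tau\in R^*(X_0)$. Then $\deg(\nu)\,\eta_*\alpha$ is the push forward to $\G'$ of $\tau\cdot[X_n]\in R^*(X_0)$, and so is tautological.
\end{proof}

\section{The Trigonal, Tetragonal, and Bielliptic Loci}
\subsection{Covers of degree at most $4$}
We recall the equations of covers of degree $3$ and $4$.

\begin{thm}[Miranda \cite{Mi}, Casnati--Ekedahl {\cite[Theorems 2.1, 3.4, 4.4]{CE}}]\label{CE}
Let $\phi:X\to P$ be a finite flat Gorenstein map of degree $d\in\{3,4\}$ to an integral noetherian scheme. Put $j=6-d$ and $E=(\phi_*\O_X/\O_P)^\vee$. The natural map $\phi^*E\to\omega_\phi$ is surjective and embeds $X$ in $\pp E^\vee$. The map $\Sym^jE\to\phi_*\omega_\phi^{\otimes j}$ is surjective, and its kernel $F$ is a vector bundle of rank $d-2$ with $\det F\cong\det E$. The image of $X$ is the zero scheme of $F\to\O_{\pp E^\vee}(j)$.
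\end{thm}

These constructions are canonical and commute with base change, so they apply to the universal cover over $\G^1_d(U)$. The trace splits $\phi_*\omega_\phi$ as $\O\oplus E$.

\begin{lem}\label{vanish}
Let $\phi:C\to\pp^1$ be a cover of genus $g$ and degree $d\in\{3,4\}$. If $d=4$, assume that $C$ has no $g^2_7$. Then $H^1(F^\vee\otimes\Sym^jE)=0$.
\end{lem}
\begin{proof}
Write $E=\bigoplus\O(e_i)$ and $F=\bigoplus\O(b_i)$, with the degrees in increasing order. Both bundles have degree $g+d-1$. We must show that $je_1-b_{d-2}\geq-1$. Let $\Gamma\subset\pp E^\vee$ be the section given by the quotient $E\to\O(e_1)$. The equations of $C$ restrict on $\Gamma$ to forms of degrees $je_1-b_i$. These forms are not all zero, since $C$ is irreducible. This settles the case $d=3$.

Let $d=4$ and $A=\phi^*\O(1)$. Since $C$ has no $g^3_8$, the equality $h^0(2A)=3+h^0(E^\vee(2))$ gives $e_1\geq3$. Suppose that $b_2\geq2e_1+2$. The inclusion $F\subset\Sym^2E$ gives $b_2\leq2e_3$, so $e_3>e_1$. As $g+3\leq12$, it follows that $e_1=3$, $b_2\geq8$, and $b_1\leq4$. So one equation vanishes on $\Gamma$, and the other has degree at least $2$ there. Hence $C\cap\Gamma$ contains a divisor $D$ of degree $2$. All sections of $K_C-A$ come from $H^0(E(-3))$, so they extend to sections of a line bundle on $\pp E^\vee$ that is trivial on $\Gamma$. Thus $D$ imposes at most one condition on them. By Riemann--Roch, $h^0(A+D)\geq3$, which gives a $g^2_6$ and a contradiction. (This way of producing a $g^2_6$ also appears in \cite{CL}.)
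\end{proof}

\begin{prop}\label{pencils}
Let $\G=\G^1_d(U)$ be admissible. If $d=4$, assume that no curve in $U$ has a $g^2_7$. Then $A^*(\G)=R^*(\G)$. Hence every class on $U$ supported on the locus of curves with a $g^1_d$ is tautological.
\end{prop}
\begin{proof}
The last claim follows from the first by Theorem \ref{push}. For $d=2$, the coarse space of $\G$ is a finite quotient of $\M_{0,2g+2}$, which is open in affine space. So $A^*(\G)=\qq$.

Let $d\in\{3,4\}$. After replacing $\G$ by a $\mu_2$-gerbe, we may write $\cP=\pp V$, where $V$ has rank $2$ and trivial determinant. For a fixed $m\gg0$ there is a canonical resolution \cite{St}
\begin{equation}\label{res}
0\to\pi^*V_1(-m-1)\to\pi^*V_0(-m)\to E\to0,\qquad V_i=\pi_*E(m-i).
\end{equation}
There is a similar resolution of $F$, with $W_i=\pi_*F(m-i)$.

Let $\mathcal{X}$ be the stack of the following data:
\begin{enumerate}
\item vector spaces $V,V_0,V_1,W_0,W_1$ of these dimensions, with $\det V$ trivialized;
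\item maps $V_1(-m-1)\to V_0(-m)$ and $W_1(-m-1)\to W_0(-m)$ on $\pp V$, injective at every point, whose cokernels $E'$ and $F'$ satisfy $H^1(F'^\vee\otimes\Sym^jE')=0$;
\item a section of $F'^\vee\otimes\Sym^jE'$ whose zero scheme in $\pp E'^\vee$ is a smooth curve belonging to $U$ and finite over $\pp V$.
\end{enumerate}
The data in (1) form the classifying stack of a product of $\SL_2$ and general linear groups. Each of (2) and (3) passes to an open substack of a vector bundle. So $\mathcal{X}$ is smooth, and the Chern classes of the five bundles in (1) generate $A^*(\mathcal{X})$. Taking the zero scheme defines a map $\mathcal{X}\to\G$. By Theorem \ref{CE}, Lemma \ref{vanish}, and \eqref{res}, this map has a section, and pullback along a section is surjective. Hence $A^*(\G)$ is generated by the Chern classes of $V$, $V_i$, and $W_i$.

It remains to see that these are tautological. For $c_2(V)$ this is Lemma \ref{PGL}. Put $z=\frac12c_1(T_\pi)$. Since $z^2=-c_2(V)$, every class $\gamma$ on $\cP$ equals $\pi_*(z\gamma)+z\,\pi_*\gamma$. So $\phi_*$ sends polynomials in $K$ and $c_1(T)$ into the subring $R^*(\G)[z]$. By Grothendieck--Riemann--Roch for $\phi$, this subring contains $\ch(E)$ and $\ch(F)$. Grothendieck--Riemann--Roch for $\pi$ then shows that $\ch(V_i)$ and $\ch(W_i)$ are tautological.
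\end{proof}

\subsection{Bielliptic curves}
Let $\B_g\subset\M_g$ be the locus of double covers of curves of genus $1$.

\begin{lem}\label{Bg}
The locus $\B_g$ is closed and irreducible of dimension $2g-2$, and its Chow group is spanned by its fundamental class.
\end{lem}
\begin{proof}
A double cover $C\to E$ of a genus $1$ curve is given by a line bundle $L$ of degree $g-1$ and a reduced divisor in $|L^{\otimes2}|$. Let $\mathcal{D}$ be the stack of such covers together with a point $o\in E$ satisfying $L\cong\O((g-1)o)$. The choice of an involution of $C$ and the choice of $o$ each define a finite morphism, so $\mathcal{D}\to\M_g$ is finite, with image $\B_g$.

On the other hand, $\mathcal{D}$ is a $\mu_2$-gerbe over the locus of reduced divisors in the $\pp^{2g-3}$-bundle $|(2g-2)o|$ over $\M_{1,1}$. Since $A^*(\M_{1,1})=\qq$, the Chow ring of this bundle is generated by the hyperplane class. The hypersurface of nonreduced divisors represents a positive multiple of that class. Hence $A^*(\mathcal{D})=\qq$.
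\end{proof}

\begin{prop}\label{bielliptic}
Every class on $U=\M_g\smallsetminus Z_2$ supported on $\B_g\cap U$ is tautological.
\end{prop}
\begin{proof}
A $g^2_5$ cannot embed a curve of genus $g\geq7$. So some divisor of degree $2$ imposes at most one condition on it, leaving a $g^1_3$. Hence $\G=\G^2_6(U)$ is admissible, of dimension $g+9$.

Let $Z\subset\G$ be the locus of double covers of smooth cubics. Its points are bielliptic covers $C\to E$ with a line bundle of degree $3$ on $E$. By the proof of Lemma \ref{Bg}, it is irreducible of dimension $2g-1$, so it has codimension $10-g$. By Lemma \ref{smooth}, it is the locus where the restriction of cubic forms
\[\pi_*\det T_\pi\longrightarrow f_*\det T\]
fails to be injective. The source has rank $10$. Since $\det T$ has degree $18>2g-2$ on fibers, the target is a vector bundle of rank $19-g$. Both have tautological Chern classes, by Lemma \ref{PGL} and Grothendieck--Riemann--Roch. The expected codimension of the degeneracy locus is $(19-g)-10+1=10-g$. So $[Z]$ is tautological by the Porteous formula \cite[Theorem 14.4]{Fu}. By Theorem \ref{push}(2), the class of $\beta(Z)=\B_g\cap U$ is tautological, and Lemma \ref{Bg} finishes the proof.
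\end{proof}

\begin{rem}
The inequality $18>2g-2$ says exactly that $g\leq9$. Some bound is necessary, since van Zelm \cite{vZ} showed that $[\B_{12}]$ is not tautological.
\end{rem}

\section{The Pentagonal Locus}
\subsection{Sextics, septics, and genus $7$}
\begin{prop}\label{septics}
Every class on $\M_g$ supported on $Z_5$ is tautological.
\end{prop}
\begin{proof}
Propositions \ref{pencils} and \ref{bielliptic} give the statement for $Z_3$. The stacks $\G^2_6(\M_g\smallsetminus Z_3)$ and $\G^2_7(\M_g\smallsetminus Z_4)$ are admissible. All of their maps are birational, in the first case because bielliptic curves have been removed, and in the second because $7$ is odd. We have $2\delta\leq6<18$ for sextics and $2\delta\leq16<21$ for septics. By Proposition \ref{plane} with $t=0$, both stacks have tautological Chow ring. They map properly onto $Z_4\smallsetminus Z_3$ and $Z_5\smallsetminus Z_4$, so we conclude by Theorem \ref{push} and excision.
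\end{proof}

Since $Z_5=\M_7$ in genus $7$, this proves Theorem \ref{main7}.

\subsection{Octics in genus $8$ and $9$}
Nodal octics of genus $8$ or $9$ just fail the inequality in Proposition \ref{plane}. One triple point is enough to restore it, and a $g^1_5$ supplies one.

\begin{lem}\label{trisecant}
Let $C$ have genus $8$ or $9$, and let $A$ be a line bundle of degree $5$ with $h^0(A)=2$. There is an effective divisor $D$ of degree $3$ with $h^0(A+D)\geq3$.
\end{lem}
\begin{proof}
This is the classical count of trisecant lines, due to Berzolari. The bundle $M=K_C-A$ has degree $m=2g-7$, and $h^0(M)=g-4\leq5$. Let $J$ be the rank $3$ bundle on $C^3$ with fibers $H^0(M|_{p_1+p_2+p_3})$. If there is no such $D$, then Riemann--Roch shows that $H^0(M)\otimes\O\to J$ is surjective. The kernel has rank at most $2$, so $c(J^\vee)^{-1}$ vanishes in degree $3$.

Put $\ell_i=p_i^*c_1(M)$. The Chern roots of $J$ are
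\[x=\ell_1,\qquad y=\ell_2-\Delta_{12},\qquad z=\ell_3-\Delta_{13}-\Delta_{23},\]
and the class in question is the sum of all cubic monomials in them. The monomials without $z$ come from $C^2$, so they vanish. Writing $k=2g-2$ and using $\Delta_{ij}^2=-K_i\Delta_{ij}$, we find the degrees
\begin{gather*}
z(x^2+xy+y^2)=(m-2)(m^2-3m-k),\\
z^2(x+y)=-(m-2)(4m+2k),\qquad z^3=6(m+k).
\end{gather*}
The sum is $-30$ for $g=8$ and $126$ for $g=9$, a contradiction.
\end{proof}

\begin{prop}\label{pentagonal}
For $g=8,9$, every class on $\M_g$ supported on $Z_7$ is tautological.
\end{prop}
\begin{proof}
Propositions \ref{septics} and \ref{pencils} give the statement for $Z_6$. The stack $\G=\G^2_8(\M_g\smallsetminus Z_6)$ is admissible, and $2\delta-3\leq23<24$. By Proposition \ref{plane} with $t=1$ and Theorem \ref{push}, all classes supported on $\beta(\G_{\geq1})$ are tautological on $\M_g\smallsetminus Z_6$.

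It remains to see that $\beta(\G_{\geq1})$ contains every curve $C$ in $Z_7\smallsetminus Z_6$. Let $A$ be a $g^1_5$ on $C$. It is complete, since $C$ has no $g^2_7$. Take $D$ as in Lemma \ref{trisecant}, and a net in $|A+D|$ containing the pencil $|A|+D$. Then $D$ lies in a fiber of the map to $\pp^2$. By Lemma \ref{smooth}, the map is birational and its image has a triple point.
\end{proof}

Since $Z_7=\M_8$ in genus $8$, this proves Theorem \ref{main8}.

\section{The General Genus 9 Curve}
Let $U\subset\M_9$ be the locus of curves with no $g^1_5$. Its complement lies in $Z_7$, so by Proposition \ref{pentagonal} it remains to prove $A^*(U)=R^*(U)$.

Let $V$ be the standard representation of $G=\SP_6$, and let $W\subset\wedge^3V$ be the $14$-dimensional kernel of contraction with the symplectic form. The Lagrangian Grassmannian $\Sigma\subset\pp W$ has dimension $6$, degree $16$, and canonical bundle $\O(-4)$. Let $\Omega\subset G(9,W)$ be the open set of subspaces $\Lambda$ such that $\pp\Lambda$ meets $\Sigma$ transversely.

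\begin{thm}[Mukai {\cite[Theorems A and B]{Muk}}]\label{Mukai}
For $\Lambda\in\Omega$, the intersection $\Sigma\cap\pp\Lambda\subset\pp\Lambda$ is a canonical curve of genus $9$ with no $g^1_5$. Every curve in $U$ arises in this way, from a single $G$-orbit in $\Omega$.
\end{thm}

We thus have a morphism $\mu:[\Omega/G]\to U$.

\begin{lem}\label{generate}
The variety $\Omega$ is affine, and $\mu^*:R^*(U)\to A^*([\Omega/G])$ is surjective.
\end{lem}
\begin{proof}
The stack $[\Omega/G]$ is open in a Grassmann bundle over $BG$. Let $\V$ and $\W$ be the bundles associated to $V$ and $W$, and let $0\to\cS\to\W\to\Q\to0$ be the universal sequence. Since $A^*(BG)=\qq[c_2(\V),c_4(\V),c_6(\V)]$, the Chern classes of $\cS$ and $\V$ generate $A^*([\Omega/G])$.

Put $\sigma=c_1(\Q)$ and $h=c_1(\O_\Sigma(1))$. The universal curve is cut out in the $\Sigma$-bundle by a section of $\Q(1)$, so its class is $h^5+\sigma h^4+\cdots$. As $G$ has no nontrivial characters, adjunction gives
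\[\omega_f=\O(1)\otimes\det\Q,\qquad f_*\omega_f=\cS^\vee\otimes\det\Q.\]
Hence $\lambda_1=10\sigma$. Pushing forward $(h+\sigma)^2(h^5+\sigma h^4+\cdots)$ and using $A^1(BG)=0$ gives $\kappa_1=48\sigma$. Mumford's relation $\kappa_1=12\lambda_1$ now forces $\sigma=0$.

In particular, the complement of $\Omega$ in the Grassmannian contains a divisor. This complement is irreducible, being the image of a bundle of Schubert varieties over $\Sigma$. So it is an ample divisor, and $\Omega$ is affine.

Since $\sigma=0$, the classes $\ch(\cS^\vee)=\ch(f_*\omega_f)$ and $\ch(f_*\O(2))=\ch(f_*\omega_f^{\otimes2})$ lie in $\mu^*R^*(U)$. To reach $\V$, we use the quadrics containing the curve, as in \cite{CL}. Let $\chi_j$ be the $G$-equivariant Euler characteristic of $\O_\Sigma(j)$. Rational Chern classes of a representation depend only on its character, and Weyl's formula gives the character of $\chi_j$ in every characteristic:
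\[\chi_{-3}=\chi_{-2}=\chi_{-1}=0,\quad\chi_0=1,\quad\chi_1=W^\vee,\quad\chi_2=\Sym^2W^\vee-\Sym^2V.\]
The last equality is the decomposition $105=84+21$ of $\Sym^2W^\vee$ into the Cartan square and the adjoint representation. The Koszul complexes of the curve in $\Sigma$ and of $\pp\cS$ in $\pp\W$ then give the following identities of Chern characters:
\begin{align*}
\ch(f_*\O(2))&=\ch(\chi_2-\Q^\vee\otimes\W^\vee+\wedge^2\Q^\vee),\\
\ch(\Sym^2\cS^\vee)&=\ch(\Sym^2\W^\vee-\Q^\vee\otimes\W^\vee+\wedge^2\Q^\vee).
\end{align*}
Subtracting, we see that $\ch(\Sym^2\V)\in\mu^*R^*(U)$. For $n\geq1$, the class $\ch_n(\Sym^2\V)$ equals $(6+2^{n-1})\ch_n(\V)$ plus a polynomial in the $\ch_i(\V)$ with $i<n$. By induction, $\ch(\V)\in\mu^*R^*(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main9}]
Let $U_0$ be the coarse space of $U$, a normal variety of dimension $24$. By Theorem \ref{Mukai}, the fibers of $\Omega\to U_0$ are the $G$-orbits. So the orbits are closed, of dimension at least $45-24=\dim G$, and the stabilizers are finite. Since $\Omega$ is affine, every point is properly stable. The action is therefore proper, with a normal geometric quotient $\Omega/G$ \cite[Theorem 1.10, Corollary 2.5, and the appendices]{GIT}. For a proper action, the rational Chow groups of $[\Omega/G]$ and $\Omega/G$ agree \cite[Theorem 3]{EG}.

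The map $\Omega/G\to U_0$ is bijective, so the extension of function fields is purely inseparable. By Zariski's Main Theorem, $\Omega/G$ is open in the normalization of $U_0$ in this extension. That normalization also maps bijectively to $U_0$, so it equals $\Omega/G$. Thus $\Omega/G\to U_0$ is finite and surjective, and is surjective on Chow groups. Together with Lemma \ref{generate}, this gives
\[\dim_\qq A^*(U)\leq\dim_\qq A^*([\Omega/G])\leq\dim_\qq R^*(U)<\infty.\]
Hence $A^*(U)=R^*(U)$, and Proposition \ref{pentagonal} completes the proof.
\end{proof}

\end{document}
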